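\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Pour-El's Theorem from the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\dg}[1]{\{#1\}(#1)}

\begin{document}

\maketitle

\begin{abstract}
Pour-El showed that a consistent c.e.~theory is effectively inseparable if independent sentences can be computed from the indices of its consistent finite extensions. Kurahashi and Visser strengthened this by allowing an arbitrary constraint on the sentences. We prove the strengthened theorem in a few lines, without the Recursion Theorem. The same argument gives the hereditary version without the Double Recursion Theorem. It also determines the oracles for which the non-uniform content of the theorem survives: they are those that compute no diagonally non-computable function.
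\end{abstract}

\section{Introduction}

Rosser's theorem provides an algorithm that finds an independent sentence for any consistent c.e.~extension of arithmetic. Kleene's symmetric form of G\"odel's theorem~\cite{Kle50} provides an algorithm that defeats any attempt to separate the provable from the refutable sentences by c.e.~sets. The second task looks harder, since the separating sets need not be theories. Without the demand for an algorithm it is indeed harder, as Ehrenfeucht~\cite{Ehr61} showed. Pour-El~\cite{PE68} proved that, nevertheless, every consistent c.e.~theory with an algorithm of the first kind has one of the second kind. It even suffices that the first algorithm works for indices of finite extensions.

Kurahashi and Visser~\cite[Theorem 3.1]{KV24} proved a sharper statement. Suppose that the sentence found for an extension $V$ of $U$ always lies in a set $\mc F(V)$, where $\mc F$ is completely arbitrary. Then the sentences that witness inseparability can be found in $\mc F(U)$. This is the theorem that we prove here.

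Both earlier proofs use the Recursion Theorem with parameters to build a theory that runs the given algorithm on its own index and reacts to the answer. We use instead an explicit list of consistent extensions of $U$, whose definition does not mention the algorithm. Running the algorithm along the list gives a computable function. Its value at its own index is the sentence we want. The only tools are the universal function and the s-m-n Theorem.

Several of the ideas are inherited. Adjoining the algorithm's answer or its negation is Pour-El's device, which follows arguments of Myhill~\cite{Myh55} and Smullyan (see~\cite{Smu93}). Letting the separating sets choose the sign, and observing that in the end nothing is adjoined, is due to Kurahashi and Visser. Self-application is Kleene's, and it also underlies the Recursion Theorem. Trading fixed points for the diagonal function is familiar from the theorem of Jockusch, Lerman, Soare and Solovay that the same oracles compute fixed-point-free and diagonally non-computable functions~\cite{JLSS89}; see also~\cite{Ter18}. Our contribution is to apply the diagonal function directly to sentences, so that no fixed-point theorem or auxiliary lemma is needed.

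\subsection{Overview of the Paper}

Section~\ref{notions} fixes the terminology. The proof is in Section~\ref{main}, and a reader who wants only the theorem can stop there. Section~\ref{double} obtains a total witness and double generativity from the same construction. Section~\ref{oracles} shows that the diagonal step is, in a precise sense, necessary. Section~\ref{heredity} treats the hereditary version. Appendix~\ref{earlier} compares the argument with its predecessors.

\section{Notions and Basic Facts}\label{notions}

Our terminology is that of~\cite{KV24}. Numbered references to that paper are to its arXiv version.

\subsection{Theories and Indices}

A \emph{theory} is a set of axioms, and sentences are identified with their codes. Throughout, $U$ is a consistent c.e.~theory, and all sentences and theories are in the language of $U$. For a theory $V$, the sets of provable and of refutable sentences are $V_{\mf p}$ and $V_{\mf r}$. If $t$ is an expression that either denotes a sentence or is undefined, then $V+t$ is $V\cup\{t\}$ in the first case and $V$ itself in the second.

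The $e$-th partial computable function is $\{e\}$, and its domain is $\W_e$. We use two basic facts (see~\cite{Rog67}).
\begin{itemize}
\item \emph{Universality}: $\{e\}(x)$ is a partial computable function of $e$ and $x$.
\item \emph{The s-m-n Theorem}: for each partial computable $f(\vec y,x)$ there is a total computable $s$ with $\{s(\vec y)\}(x)\simeq f(\vec y,x)$. In particular, indices for the members of a uniformly c.e.~family of sets can be computed from the parameters.
\end{itemize}

\subsection{The Effective Notions}

Let $\mc X$ be any set of sentences, and let $\mc F$ be any function from sets of sentences to sets of sentences. Neither is assumed to be effective. We identify $\mc X$ with the constant function with value $\mc X$, and we omit $\mc X$ when it is the set of all sentences.
\begin{itemize}
\item An \emph{$\mc F$-witness} for $U$ is a partial function $\Phi$ such that, whenever $\W_k$ is a consistent finite extension of $U$, the value $\Phi(k)$ is defined, lies in $\mc F(\W_k)$ and is independent of $\W_k$.
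\item $U$ is \emph{effectively if-essentially $\mc F$-incomplete} iff it has a partial computable $\mc F$-witness. If that function works for all consistent c.e.~extensions, we drop the `if-'.
\item Sets $\mc A$ and $\mc B$ \emph{weakly biseparate} $\mc P$ and $\mc R$ iff $\mc P\subseteq\mc A$, $\mc R\subseteq\mc B$ and $\mc A\cap\mc R=\mc B\cap\mc P=\emptyset$. The sets $\mc A$ and $\mc B$ may overlap.
\item A disjoint pair $(\mc P,\mc R)$ of c.e.~sets is \emph{effectively $\mc X$-inseparable} iff there is a partial computable $\Psi$ such that $\Psi(i,j)$ is defined and lies in $\mc X\setminus(\W_i\cup\W_j)$ whenever $\W_i$ and $\W_j$ weakly biseparate $\mc P$ and $\mc R$. The theory $U$ has this property iff $(U_{\mf p},U_{\mf r})$ has it.
\item $U$ is \emph{effectively essentially $\mc X$-creative} iff an element of $\mc X\setminus((\W_k)_{\mf p}\cup\W_\ell)$ can be computed from $k$ and $\ell$ whenever $\W_k$ is a consistent extension of $U$ and $(\W_k)_{\mf p}\cap\W_\ell=\emptyset$.
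\end{itemize}

\section{Pour-El's Theorem}\label{pourel}

We first prove the theorem and then draw two further conclusions from its proof.

\subsection{The Theorem}\label{main}

\begin{thm}[Pour-El; Kurahashi and Visser {\cite[Theorem 3.1]{KV24}}]\label{pe}
If $U$ is effectively if-essentially $\mc F$-incomplete, then it is effectively $\mc F(U)$-inseparable.
\end{thm}

\begin{proof}
Let $\Phi$ be a partial computable $\mc F$-witness, and let $i$ and $j$ be given. For a sentence $\phi$, compute $v(\phi)$ by enumerating $\W_i$ and $\W_j$ in alternating steps: return $\phi$ if it appears first in $\W_i$, and $\neg\,\phi$ if it appears first in $\W_j$. So $v$ is defined exactly on the sentences in $\W_i\cup\W_j$. Put
\[
U_e := U+v(\dg e).
\]
By the s-m-n Theorem, uniformly in $i$ and $j$, we compute an index $s(e)$ of $U_e$ from $e$, and we compute an index $n$ of $\Phi\circ s$. Let $\Psi(i,j):\simeq\dg n$.

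Suppose that $\W_i$ and $\W_j$ weakly biseparate $U_{\mf p}$ and $U_{\mf r}$. Then every value of $v$ is consistent with $U$, so every $U_e$ is a consistent finite extension of $U$. Hence $\rho:=\dg n=\Phi(s(n))$ is defined, lies in $\mc F(U_n)$, and is independent of
\[
U_n=U+v(\rho).
\]
So $v(\rho)$ is neither $\rho$ nor $\neg\,\rho$, and must be undefined. This gives both $\rho\notin\W_i\cup\W_j$ and $U_n=U$, whence $\rho\in\mc F(U)$.
\end{proof}

Note that $U_n=U$ is an equality of axiom sets, so $\mc F$ need not respect deductive equivalence. The familiar list of equivalences follows in the usual way.

\begin{cor}[{\cite[Corollary 3.2]{KV24}}]\label{equiv}
The following conditions are equivalent.
\begin{enumerate}[a.]
\item $U$ is effectively $\mc X$-inseparable.
\item $U$ is effectively essentially $\mc X$-creative.
\item $U$ is effectively essentially $\mc X$-incomplete.
\item $U$ is effectively if-essentially $\mc X$-incomplete.
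\end{enumerate}
If $\mc X$ is c.e., closing it under $U$-provable equivalence changes none of them.
\end{cor}

\begin{proof}
``(a) to (b)''. For $k$ and $\ell$ as in the definition of creativity, $(\W_k)_{\mf p}$ and $U_{\mf r}\cup\W_\ell$ weakly biseparate $U_{\mf p}$ and $U_{\mf r}$. Apply (a) to these sets.

``(b) to (c)''. Take $\W_\ell=(\W_k)_{\mf r}$.

``(c) to (d)'' is trivial, and ``(d) to (a)'' is Theorem~\ref{pe} for constant $\mc F$.

If $\mc X$ is c.e., then from a sentence in its closure we can find, by search, a $U$-equivalent member of $\mc X$. The two sentences are independent of the same extensions of $U$. So (c) is unchanged, and therefore so are the other conditions.
\end{proof}

\subsection{A Variant: Double Generativity}\label{double}

The function $\Psi$ also handles disjoint sets that do not separate $U_{\mf p}$ and $U_{\mf r}$. The conclusion below is \emph{double $\mc F(U)$-generativity}. For constant $\mc F$, it gives the substantial implication of~\cite[Theorem 3.4]{KV24}.

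\begin{thm}\label{dgen}
In Theorem~\ref{pe}, the function $\Psi$ can be taken total and such that, for all disjoint $\W_i$ and $\W_j$, the sentence $\rho=\Psi(i,j)$ satisfies:
\begin{itemize}
\item $\rho\in\W_i$ iff $\rho\in U_{\mf r}$, and $\rho\in\W_j$ iff $\rho\in U_{\mf p}$;
\item if $\rho\notin\W_i\cup\W_j$, then $\rho\in\mc F(U)$.
\end{itemize}
\end{thm}

\begin{proof}
Modify $\Phi$ as follows. On input $k$, wait until either the original $\Phi$ returns a sentence or a contradiction is derived from $\W_k$, and return that sentence or $\bot$ accordingly. This is still an $\mc F$-witness, and it returns a sentence on each $s(e)$. So the resulting $\Psi$ is total, and $U_n=U+v(\rho)$ for all $i$ and $j$.

Let $\W_i$ and $\W_j$ be disjoint. If $\rho\in\W_i$, then $U_n=U+\rho$ decides $\Phi(s(n))$ and is therefore inconsistent, so $\rho\in U_{\mf r}$. Likewise, $\rho\in\W_j$ gives $\rho\in U_{\mf p}$. Otherwise $U_n=U$, so $\rho$ is independent of $U$ and lies in $\mc F(U)$. Since the three conclusions exclude each other, the converse implications hold too.
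\end{proof}

\subsection{What the Proof Uses}\label{oracles}

A total function $g$ is \emph{diagonally non-computable}, or DNC, iff there is no $e$ with $\dg e\simeq g(e)$. Uniformity aside, we used the computability of $\Phi$ only to see that $\Phi\circ s$ is not DNC. No weaker assumption on the Turing degree of the witness would do, whichever effectively inseparable theory we start from. In the next theorem, only the witness has access to the oracle.

\begin{thm}\label{dnc}
Let $U$ be effectively if-essentially incomplete and let $Z\subseteq\omega$. The following conditions are equivalent.
\begin{enumerate}[a.]
\item $Z$ computes no DNC function.
\item For every $\mc F$ such that $U$ has a partial $Z$-computable $\mc F$-witness, and all $\W_i$ and $\W_j$ that weakly biseparate $U_{\mf p}$ and $U_{\mf r}$, we have $\mc F(U)\not\subseteq\W_i\cup\W_j$.
\end{enumerate}
\end{thm}

\begin{proof}
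``(a) to (b)''. Let $\Phi$ be the witness, and take $s$ from the proof of Theorem~\ref{pe}; it does not depend on $\Phi$. The function $\Phi\circ s$ is total and $Z$-computable, so $\dg n=\Phi(s(n))$ for some $n$. The second paragraph of that proof now applies unchanged.

\medskip
``(b) to (a)''. Suppose that $Z$ computes a DNC function $g$. Fix a partial computable witness for $U$, and write $r(V)$ for its value on an index of $V$ computed from the displayed description of $V$. Define computable sequences by
\[
\chi_m:=r(U\cup\{\neg\,\chi_\ell\mid \ell<m\}),\qquad
\sigma_m:=\chi_m\wedge\bigwedge_{\ell<m}\neg\,\chi_\ell .
\]
By induction, each $U\cup\{\neg\,\chi_\ell\mid \ell<m\}$ is consistent, and hence so is each $U+\sigma_m$. It follows that the c.e.~set $\mc X:=\bigcup_m(U+\sigma_m)_{\mf p}$ and the set $U_{\mf r}$ weakly biseparate $U_{\mf p}$ and $U_{\mf r}$. To refute (b), it suffices to give a partial $Z$-computable $\mc X$-witness.

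Compute from $k$ an index $t(k)$ of a program that ignores its input, searches for an $\ell$ with $\W_k\vdash\sigma_\ell$, and returns it. Put
\[
\Phi(k):\simeq\sigma_m\vee r(\W_k+\neg\,\sigma_m),\quad\text{where } m:=g(t(k)).
\]
Let $\W_k$ be a consistent finite extension of $U$. It proves at most one $\sigma_\ell$, since these sentences are pairwise contradictory. If it proved $\sigma_m$, we would have $\dg{t(k)}=m=g(t(k))$, contrary to the choice of $g$. So $\W_k+\neg\,\sigma_m$ is consistent. Therefore $\Phi(k)$ is defined and is independent of $\W_k+\neg\,\sigma_m$, hence of $\W_k$. It follows from $\sigma_m$, so it lies in $\mc X$.
\end{proof}

\section{Heredity}\label{heredity}

Kurahashi and Visser also proved a hereditary counterpart of Pour-El's theorem, using the Double Recursion Theorem with parameters. Since we diagonalise on the output of the witness, the number of indices it takes as input does not matter, and the argument of Section~\ref{main} applies again. We write $0_U$ for the theory with no axioms.

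\begin{defn}\label{hdef}
Call $(a,b,c)$ \emph{admissible} iff $\W_c$ is a consistent extension of $U$, $\W_a$ is a subtheory of $\W_c$, and $(\W_a)_{\mf p}\cap\W_b=\emptyset$.
\begin{itemize}
\item $U$ is \emph{effectively essentially hereditarily $\mc X$-creative} iff some partial computable $\Theta$ maps each admissible $(a,b,c)$ to an element of $\mc X\setminus((\W_a)_{\mf p}\cup\W_b)$.
\item $U$ is \emph{strongly effectively $\mc X$-inseparable} iff the pair $(0_{U\mf p},U_{\mf r})$ is effectively $\mc X$-inseparable.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 5.3]{KV24}}]\label{her}
The following conditions are equivalent.
\begin{enumerate}[a.]
\item $U$ is strongly effectively $\mc X$-inseparable.
\item $U$ is effectively essentially hereditarily $\mc X$-creative.
\end{enumerate}
\end{thm}

\begin{proof}
``(a) to (b)''. If $(a,b,c)$ is admissible, then $(\W_a)_{\mf p}$ and $U_{\mf r}\cup\W_b$ are disjoint supersets of $0_{U\mf p}$ and $U_{\mf r}$. Apply (a) to them.

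\medskip
``(b) to (a)''. Let $\Theta$ witness (b). Given $i$ and $j$, take $v$ as in the proof of Theorem~\ref{pe}, and define uniformly c.e.~sets by
\[
(A_e,B_e):=\begin{cases}
(\{\phi\},\emptyset)&\text{if $\dg e\simeq\phi$ and $v(\phi)\simeq\phi$,}\\
(\emptyset,\{\phi\})&\text{if $\dg e\simeq\phi$ and $v(\phi)\simeq\neg\,\phi$,}\\
(\emptyset,\emptyset)&\text{otherwise.}
\end{cases}
\]
From $i$ and $j$, compute an index $n$ of the function that, on input $e$, applies $\Theta$ to indices of $A_e$, $B_e$ and $U\cup A_e$. Let $\Psi(i,j):\simeq\dg n$.

Suppose that $\W_i$ and $\W_j$ weakly biseparate $0_{U\mf p}$ and $U_{\mf r}$. All these triples are admissible, since $\phi\notin U_{\mf r}$ in the first case and $\phi\notin 0_{U\mf p}$ in the second. So $\rho:=\dg n$ is defined and lies in $\mc X\setminus(A_n\cup B_n)$. By the definition of $A_n$ and $B_n$, the value $v(\rho)$ is then undefined, that is, $\rho\notin\W_i\cup\W_j$.
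\end{proof}

\begin{rem}
The pair $(0_{U\mf p},U_{\mf r})$ is the one used in the proof of~\cite[Theorem 5.3]{KV24}, while the definition in Section~2.6 of that paper names $(U_{\mf p},0_{U\mf r})$. Without a constraint there is no difference, because negation reduces each pair to the other with the sides exchanged. For arbitrary $\mc X$, the theorem has to be read as above.

To see this, let $U$ be Robinson's arithmetic $\Q$, which is effectively inseparable by Rosser's theorem and Theorem~\ref{pe}. Let $q$ be the conjunction of its axioms and let $\mc X$ be the range of the map $\phi\mapsto q\wedge\phi$. This map sends $U_{\mf p}$ into $U_{\mf p}$ and $U_{\mf r}$ into $0_{U\mf r}$. Taking preimages of weakly biseparating sets shows that $(U_{\mf p},0_{U\mf r})$ is effectively $\mc X$-inseparable. But $\mc X$ is c.e.~and contains no logically valid sentence, so (b) fails for $\W_a=\emptyset$, $\W_b=\mc X$ and $\W_c=U$.
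\end{rem}

\appendix

\section{The Earlier Proofs}\label{earlier}

Pour-El's proof, as presented in~\cite[Appendix A]{KV24}, has four steps. The witness is extended to inconsistent theories. The Recursion Theorem with a parameter is used to reduce an arbitrary disjoint pair of c.e.~sets to $(U_{\mf p},U_{\mf r})$. An effectively inseparable pair is supplied. Finally, a lemma of Smullyan carries its inseparability along the reduction.

The proof of~\cite[Theorem 3.1]{KV24} is the simplest earlier one that we know, and the closest to ours. It invokes the Recursion Theorem with parameters to obtain an index $k$ such that $\W_k$ consists of $U$, together with $\Phi(k)$ if $\Phi(k)\in\W_i$, and with $\neg\,\Phi(k)$ if $\Phi(k)\in\W_j$. Each of the two additions is then refuted, after which $\W_k=U$ and the convergence of $\Phi(k)$ follow. A value in $\W_i\cap\W_j$ would make $\W_k$ inconsistent, so overlapping sets must first be made disjoint by witness comparison~\cite[Proposition 2.7]{KV24}.

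Our proof is still a diagonal argument. In fact, for disjoint sets, $s(n)$ turns out to be such an index $k$. The saving is that we never have to set up or solve an equation between indices. The theories $U_e$ are defined outright, and all of them are seen to be consistent before $\Phi$ is applied, whether or not the sets overlap. This removes the Recursion Theorem, the preliminary reduction and the reasoning under an assumption of convergence. The whole proof is about as long as the usual proof of the Recursion Theorem with parameters alone.

The saving is larger when the witness takes several indices. There the literature solves simultaneous equations by double recursion: see~\cite[Theorem 5.3]{KV24} for the hereditary theorem, and~\cite{Smu93,Che22} for the related results on pairs of c.e.~sets. The singleton test pairs in our proof of Theorem~\ref{her} come from Smullyan's notion of weak double co-productivity, but a single self-application takes the place of the double recursion.

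\end{document}
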